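\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{A shorter proof of the classification of connected components of generalized strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Wong classified the connected components of the strata of meromorphic differentials on which prescribed sums of residues vanish. We give a much shorter proof. The one-dimensional strata, which occupy most of the original argument, are treated with one local rule. The hyperelliptic components are treated without induction.
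\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix positive integers $a_i,b_j$ with $\sum a_i-\sum b_j=2g-2$. Put $\mu=(a_1,\dots,a_m,-b_1,\dots,-b_n)$, and let $\fR$ be a partition of the $n$ poles. The \emph{generalized stratum} $\cP(\mu^\fR)$ parametrizes, up to scale, the differentials with labeled zeros and poles of these orders whose residues add up to zero on every part of $\fR$. It is a smooth orbifold of dimension $2g+m+n-|\fR|-2$. In a signature, bars separate the parts. A pole is \emph{residueless} if it forms a part by itself, and a stratum is residueless if all its poles are.

The connected components were found by Kontsevich and Zorich \cite{KZ} when there are no poles, by Boissy \cite{Boissy} when $\fR$ has one part, and by Lee \cite{Lee} for residueless strata of positive genus. Lee and Wong \cite{LW} settled all remaining cases except the residueless strata of genus zero. We know of no other proof of their theorem; see \cite{CY} for a recent survey. They reduce, by induction on the dimension, to three families of curves, of signatures B, C and D. For each family they list the types of boundary points and compute the transitions between them.

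We keep the reduction to curves and make three changes.
\begin{itemize}
\item A sphere with one zero is a tree of polygons, whose branches can be rescaled independently. This gives the hyperelliptic components in all dimensions, and signature C, in one argument.
\item One local rule, Lemma~\ref{lm:switch}, replaces the prong labelings, plumbing tables and transition formulas.
\item In signature B we always remove the smallest pole, at the zero with the larger angle. Once the two angles are close they stay close, and pigeonhole arguments replace most of the case analysis.
\end{itemize}

No result of \cite{LW} is used, but several ideas come from it. Our turning is its move $R$, and our switch plays the role of its words $UR^{\pm2}U$. Freezing poles corresponds to its truncated equatorial nets. The normal form and the changes of phase in Section~\ref{sec:D} also follow it. Walking between the boundary points of a one-dimensional stratum goes back to \cite{Lee,LT}, and trees for differentials with one zero appear in \cite{GT}.

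\subsection{Main theorems}
In the theorems, $\cP(\mu^\fR)$ is nonempty and of positive dimension. A component is \emph{hyperelliptic} if each of its surfaces $(X,\omega)$ has an involution $\sigma$ with $X/\sigma\cong\PP^1$ and $\sigma^*\omega=-\omega$.

Suppose that $m=1$, or that $m=2$ and $a_1=a_2$. A \emph{ramification profile} is an order-preserving involution $\Sigma$ of the poles such that:
\begin{itemize}
\item it fixes at most $2g+m$ poles, all of even order;
\item for each pole $p$, either $\{p,\Sigma p\}$ is a part, or $p$ and $\Sigma p$ are both residueless.
\end{itemize}
Other strata have no profile.

\begin{theorem}\label{thm:hyp}
The hyperelliptic components correspond bijectively to the ramification profiles.
\end{theorem}

A \emph{simple pair} is a part made of two simple poles. Let $k$ be the number of simple pairs, let $\widetilde\mu$ be $\mu$ with these poles deleted, and let $\delta$ be the gcd of its entries. Gluing the two half-cylinders of each simple pair gives a surface of type $\widetilde\mu$ and genus $g+k$. Winding numbers on this surface define the \emph{invariant} of a component.
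\begin{itemize}
\item If $g+k\ge2$ and $\delta$ is even, the stratum has \emph{even type}, and the invariant is the spin parity.
\item If $(g,k)=(1,0)$, it is the \emph{rotation number}, the gcd of $\delta$ and the winding numbers of a symplectic basis.
\item If $(g,k)=(0,1)$, it is the \emph{index}, the winding number in $\ZZ/\delta$ of a simple closed curve that crosses the new cylinder once.
\end{itemize}
In all other cases the invariant is trivial.

\begin{theorem}\label{thm:high}
Let $g+k\ge2$. There is exactly one non-hyperelliptic component for each value of the invariant, with these exceptions. There is none if $\widetilde\mu$ is $(2)$ or $(1,1)$. Only even spin occurs for $(4,-2)$ and $(2,2,-2)$. Only odd spin occurs for $(4)$ and $(2,2)$.
\end{theorem}

\begin{theorem}\label{thm:10}
Let $(g,k)=(1,0)$. Each divisor of $\delta$ is the rotation number of exactly one non-hyperelliptic component, with these exceptions.
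\begin{itemize}
\item For $\mu=(r,-r)$, no component has rotation number $r$, and the one with rotation number $r/2$ is hyperelliptic.
\item All components of $(2n\mid-2\mid\dots\mid-2)$ and $(n,n\mid-2\mid\dots\mid-2)$ are hyperelliptic.
\item The value $r$ does not occur if $\mu$ is $(r,r,-2r)$, $(2r,-r,-r)$ or $(r,r,-r,-r)$.
\item The value $3$ occurs twice for $(12\mid-3\mid-3\mid-3\mid-3)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:00}
A non-residueless stratum with $g=k=0$ has exactly one non-hyperelliptic component, except that $(a,a\mid-2\mid\dots\mid-2\mid-e,-e)$ has none.
\end{theorem}

\begin{theorem}\label{thm:01}
Let $(g,k)=(0,1)$. Each element of $\ZZ/\delta$ is the index of exactly one non-hyperelliptic component, with these exceptions. The index $0$ does not occur if $\widetilde\mu$ is $(r,r,-2r)$, $(2r,-r,-r)$ or $(r,r,-r,-r)$. All components of $(a,a\mid-2\mid\dots\mid-2\mid-1,-1)$ are hyperelliptic.
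\end{theorem}

The last family is listed in Section 3 of \cite{LW} but not in its introduction. That introduction also covers the finite set $\cP(r\mid-r\mid-1,-1)$, which consists of the surfaces $P(t)$, $0<t<r$, defined below. It allows marked points of order zero as well; forgetting them does not change the set of components.

For residueless strata, Theorems~\ref{thm:high} and~\ref{thm:10} are the theorems of \cite{KZ,Boissy,Lee}. We quote that case, as \cite{LW} does, and prove everything else.

\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:def} sets up the deformations.
\item Section~\ref{sec:base} states the results on one-dimensional strata.
\item Section~\ref{sec:hyp} treats hyperelliptic components and signature C.
\item Sections~\ref{sec:deg} and~\ref{sec:nonhyp} carry out the induction.
\item Sections~\ref{sec:B} and~\ref{sec:D} treat signatures B and D.
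\end{itemize}

\section{Deformations of flat surfaces and the boundary of strata}\label{sec:def}

\subsection{Polygons and zero-dimensional strata}
Saddle connections, which we call \emph{edges}, cut any flat surface into Euclidean triangles and \emph{polar polygons} \cite{Tahar}. A polar polygon is a disc with one pole and with angles $\theta_i\ge\pi$. It is glued from a half-strip on each edge and a sector of angle $\theta_i-\pi$ at each corner. So it is determined by its edges and angles, and it deforms with them. When an angle drops below $\pi$, a Euclidean triangle splits off.

Unless $\pi$ appears, we measure angles in full turns. A \emph{bead} is a bigon around a residueless pole of order $b$. Its angles are positive integers $(C,D)$ with $C+D=b$. It is \emph{double} if $b=2$. A \emph{cap} is a monogon around a pole of order $e$; its angle is $e-\frac12$.

The surfaces in zero-dimensional strata are of two kinds \cite[Propositions 2.3 and 3.8]{CC}.
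\begin{itemize}
\item A \emph{necklace} is a cyclic sequence of beads. It has two zeros, of angles $\sum C$ and $\sum D$.
\item A \emph{chain} is a string $W$ of beads with a cap at each end. It has one zero. The corners of the beads form two \emph{sides}, of lengths $\sum C$ and $\sum D$.
\end{itemize}
We write $|W|$ for the total order of the beads of $W$. We write $\overline W$ for the string with the order reversed and $C,D$ exchanged. A chain is \emph{symmetric} if its caps have equal orders and $W,\overline W$ have the same sequence of angles.

\subsection{The multi-scale compactification}
Each stratum has a smooth compactification with normal crossings boundary. Its points are multi-scale differentials satisfying the $\fR$-global residue condition, and their level passages and horizontal nodes can be smoothed independently \cite{BCGGM}, \cite[Section 4]{CMZ}. So each boundary point lies in the closure of exactly one component. We say that this component \emph{contains} the point, and we call the point hyperelliptic if the component is.

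Write $X\oplus Y$ for the two-level differential in which a zero of $X$, possibly of order $0$, is joined to a pole of $Y$. This pole is \emph{the node}, and $N$ denotes its order. The parts of $X$ are the traces of the parts of $\fR$. On $Y$, the node forms one part with all poles whose parts meet $X$, and the other parts are unchanged.

There is only one class of prong-matchings. So the component of $X\oplus Y$ depends only on the components of $X$ and $Y$, and in $X\oplus G\oplus Y$ we may smooth either node first.

We use the following lower levels.
\begin{itemize}
\item $Z$ is a necklace whose only bead is the node. It breaks up a zero.
\item $Z_p$ is a necklace with one more bead $p$, whose two angles are equal.
\item $L(q)$ is the chain without beads whose caps are the node and $q$.
\item $P(t)$ is a chain whose caps form a part of $\fR$ and whose only bead is the node, with angles $(t,N-t)$.
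\end{itemize}
A pole is \emph{minimal} if it has least order in its part, and this part is neither a singleton nor a simple pair. Adding copies of $P$, $L$ and $Z$ to a chain shows that every non-residueless signature of genus zero without residueless simple poles occurs.

The winding number along a chain with simple caps is $\sum C$. Hence, for a simple pair, $X\oplus P(t)$ has index $t$ and spin parity $\operatorname{spin}(X)+t+1$, whenever these are defined. Adding $Z$ does not change winding numbers.

The next lemma is the usual passage to the principal boundary; compare \cite{EMZ,CC,Lee}.

\begin{lemma}\label{lm:shrink}
Let $\alpha$ be an edge of a generic surface in a component of positive dimension. The component contains a boundary point whose lowest level contains $\alpha$ and only edges parallel to it. Either this level has a horizontal node, or it is zero-dimensional and there are exactly two levels and no horizontal nodes.
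\end{lemma}

\begin{proof}
Contract the direction of $\alpha$ by a factor $\varepsilon\to0$, and take a limit point. Only finitely many edges have length below a given bound. So the edges not parallel to $\alpha$ become uniformly much longer than $\alpha$, and the lowest level consists of parallel edges. By genericity their periods are proportional on the whole stratum, so this level is zero-dimensional. Now smooth everything above it.
\end{proof}

\subsection{Plumbing in dimension one}\label{sec:heads}
Take a two-level point of a one-dimensional stratum that has no part of size three. Call the upper level the \emph{body}, and make its edges horizontal. The directions at each of its zeros form a circle, and the horizontal ones are the \emph{prongs}. Identify a corner of a bead with $[0,C]$. Its prongs are the two ends, called \emph{marks}, the other integers, called \emph{holes}, and the half-integers, called \emph{cells}.

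Remove the polygons of the nodes from the lower level. This leaves strings of beads, possibly empty and possibly ending in a cap, whose edges have a small period $\rho$. Plumbing inserts each loose end as a short edge into a corner of the body. We call a loose end a \emph{head} and its string a \emph{tail}. The \emph{position} of a head is the normal direction of the short edge that points into the body.

There are two heads $u,v$, and they point in opposite directions. The one exception occurs when a pole $q$ of a pair is a bead of the body. After plumbing, the periods of its two edges differ by $\rho$, and $q$ takes the place of a head. We then say that $q$ has \emph{entered} the body. We allow both poles of the pair to have entered; this is an interior point with $\rho=0$.

Rotating $\rho$ moves both heads by the same angle. We call this \emph{turning}. A \emph{state} consists of the data above with $\rho$ vertical, so that the heads are at prongs. A head at a cell or a hole lies in a polar triangle, and a head inside a cap lies in a polar bigon. A head at a mark lies in a thin Euclidean triangle. Two heads at the ends of one edge span a parallelogram, which we cut along either diagonal.

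A state is \emph{regular} if the heads lie in different polygons. This is always so if one of them is at a mark. All other polygons are then beads and caps, and the edges have three periods $\rho$, $w$ and $w+\rho$. No angle passes through $\pi$ while $\rho/w$ is not real. \emph{We may therefore shrink any one of the three periods}, and we obtain another state in the same component.

\begin{lemma}[Switch]\label{lm:switch}
A regular state is joined by a path to the state in which both heads are changed as follows.
\begin{enumerate}
\item Suppose the head is at a cell in the corner $C$ of a bead $(C,D)$. If $D>1$, the bead becomes $(C+1,D-1)$. The cell is doubled, and the head moves to the hole between the two copies. If $D=1$, the head \emph{drops} the bead and is left at a mark. The bead becomes the first bead of the tail, with angles $(x,b-x)$ if the head was at the $x$th cell.
\item At a hole or a mark the inverse happens. So a head at a mark \emph{picks up} the first bead of its tail. If the tail is just a cap of order $e$, its pole enters the body with angles $(e-1,1)$. For $e=1$ this means that the head \emph{jumps} to the other end of its edge.
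\item The angles of a pole that has entered change by $\pm(1,-1)$, and it becomes a cap again if one of them vanishes. Turning by a half-turn reverses the sign.
\item A head inside a cap, whose inner prongs are numbered $1,\dots,2e-2$, moves between two prongs $2c-1$ and $2c$.
\end{enumerate}
Two heads on one edge can place what they pick up in either order, according to the choice of diagonal.
\end{lemma}

\begin{proof}
Fix $\rho$, give the long edges the periods $h\pm\rho/2$, and let $h$ run from $+\infty$ to $-\infty$. Beads and caps persist.

In a polar triangle, each angle at the short edge starts at $(j+\frac12)\pi$, where $j\pi$ is the angle from the head to the end of the corner. It varies monotonically, by $\pi$ in total. At $h=0$ the other two edges are folded back along the short one, so the angle is a multiple of $2\pi$. It therefore increases for odd $j$ and decreases for even $j$. The third angle changes by $2\pi$ in the opposite sense.

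If the third angle decreases from $2\pi$, a Euclidean triangle splits off at $h=0$ and leaves a bead with period $\rho$. This proves (1). The reversed path gives (2) for beads.

In a bigon, the angles change by $\pm2\pi$ if both edges are long. Otherwise they change by $\pm\pi$, passing through multiples of $2\pi$. A cap together with its Euclidean triangle is a bigon with two long edges and an angle near $0$. This gives the remaining rules.
\end{proof}

\section{One-dimensional strata}\label{sec:base}

From now on $n$ is the number of residueless poles, and $q_i$ is a non-residueless pole of order $e_i$. By the dimension formula, a non-residueless stratum of dimension one has genus zero and one of the following signatures. The dots stand for residueless poles.
\[
\text{B: }(a_1,a_2\mid-e_1,-e_2\mid\cdots),\qquad
\text{C: }(a\mid-e_1,-e_2,-e_3\mid\cdots),\qquad
\text{D: }(a\mid-e_1,-e_2\mid-e_3,-e_4\mid\cdots).
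\]

\begin{proposition}\label{prop:B}
In signature B, a non-hyperelliptic component is determined by its invariant. Suppose $a_1=a_2$ and $e_1=e_2$. Then there is no such component if all residueless poles are double, and there is none of index $0$ if $e_1=1$ and $\delta=a_1$.
\end{proposition}

\begin{proposition}\label{prop:C}
Strata of signature C are connected.
\end{proposition}

\begin{proposition}\label{prop:D}
In signature D, a non-hyperelliptic component is determined by its invariant. For each simple pair, it contains a point $W\oplus P(t)$ with this pair on the lower level.
\end{proposition}

These are proved in Sections~\ref{sec:B}, \ref{sec:hyp} and~\ref{sec:D}. Here we draw a consequence.

\begin{lemma}\label{lm:chains}
Take $n\ge2$ beads, not all double, and let $d$ be the gcd of their orders. Every class modulo $d$ is the sum $\sum C$ of an asymmetric chain with these beads and simple caps, except for the class $0$ when $n=2$ and the orders are equal.
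\end{lemma}

\begin{proof}
The sums fill an interval of $1+\sum(b_j-2)\ge d$ integers. For $n=2$, a symmetric chain has equal orders and sum $d$. For $n\ge3$, a chain can be reordered to be asymmetric unless all its beads are $(c,c)$. In that case change the first two to $(c\pm1,c\mp1)$.
\end{proof}

Call a component \emph{special} if it lies in $\cP(a_1,a_2\mid-1,-1\mid-2\mid\dots\mid-2)$ with $a_1\ne a_2$ even, and has index $n-1$.

\begin{corollary}\label{cor:B}
In signature B, every invariant not excluded by Proposition~\ref{prop:B} belongs to a non-hyperelliptic component. If this component is not special, it contains a point $W\oplus Z$. If it is special, it contains a point $W\oplus Z_p$ for every double pole $p$.
\end{corollary}

\begin{proof}
The point $W\oplus Z$ can be hyperelliptic only if $a_1=a_2$ and $W$ is symmetric. By Lemma~\ref{lm:chains}, or directly if $n\le1$ or all beads are double, the other points $W\oplus Z$ realize every admissible invariant but the special one. That one is realized by $W\oplus Z_p$.
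\end{proof}

\section{Hyperelliptic components}\label{sec:hyp}

\begin{lemma}\label{lm:profile}
A surface lies in a hyperelliptic component if and only if it has an involution $\sigma$ with rational quotient and $\sigma^*\omega=-\omega$ that is transitive on the zeros and induces a profile. The profile depends only on the component.
\end{lemma}

\begin{proof}
An involution with $\sigma^*\omega=-\omega$ persists exactly along its $(-1)$-eigenspace in period coordinates. If the quotient is rational, $\sigma$ acts by $-1$ on $H^1(X)$. It acts by $-1$ on the purely relative periods if and only if it is transitive on the zeros. It acts by $-1$ on the admissible residues if and only if every non-residueless pole $p$ has part $\{p,\sigma p\}$. The other conditions on a profile are automatic.

So the stated condition is open. It is also closed, and it holds at a generic point of a hyperelliptic component.

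Finally, $\sigma$ is unique. In positive genus it is determined by its action on the zeros. In genus zero it is determined by its action on the zeros and on one pair, which exists because the dimension is positive.
\end{proof}

For surfaces in zero-dimensional strata we take this condition as the definition of hyperelliptic.

\begin{proposition}\label{prop:tree}
Consider quadratic differentials on $\PP^1$, up to scale, with one zero $z$ and labeled poles of given orders. Require the residue to vanish at some of the poles of even order at least $4$, and suppose that at least three poles are unconstrained. This space is connected.

If some pole has odd order, the space remains connected when we add the choice of a local square root at every singularity of even order, up to a common sign.
\end{proposition}

\begin{proof}
Slit the surface along shortest paths from the simple poles to $z$, and regard each opened slit as one edge closed by a degenerate cap. Cut the rest into Euclidean triangles and polar polygons. All edges are loops at $z$, so the dual graph is a tree. \emph{Any deformation of one polygon extends to the surface}: apply to each adjacent branch the similarity that makes its edge fit. Similarities preserve the vanishing of residues.

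\step{Reduction to beads and caps.}
Take a polar polygon with at least two edges, or at least three if its pole is constrained. Rotate one edge relative to the next. In the constrained case make this edge short, and let a third edge compensate. Along a generic such path an angle drops below $\pi$, and the polygon loses an edge. So we may assume that all polar polygons are beads and caps.

The triangles now form a planar trivalent tree whose leaves are the caps, with strings of beads along its arcs. There is at least one triangle, and the shapes of the triangles can be varied independently.

\step{Moving beads.}
Let a bead lie on one edge of a triangle, and make a second edge short. Turning carries the bead over to the third edge. Switches on the way give it any angles we like, by the computation in Lemma~\ref{lm:switch}. Using the three edges as stacks, we can reach any arrangement of the beads on the tree.

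\step{Moving caps.}
Two triangles with no bead between them can be made equilateral, and their common edge flipped. Flips connect all planar trees with a given cyclic order of leaves.

A triangle and an adjacent cap form a disc with two edges. We can transfer angle from one of its corners to the other, until a triangle splits off at the other corner. For a degenerate cap this is a flip across the slit. The move reverses the cyclic order of the two other branches, so it transposes neighboring leaves. This proves the first claim.

\step{Signs.}
The differential has a square root on the complement of the caps, so the local choices are signs. The last move changes the relative sign of the two branches exactly when the cap has odd order.

To change the sign of one bead, make this move at an odd cap, carry the bead to the other branch, and undo the move. To change the sign of an even cap, put it on one triangle with an odd cap, and make the move at each of them in turn. In both cases we read the root at $z$ in a corner of the unchanged branch. So the sign of each pole can be changed separately.
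\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp} and Proposition~\ref{prop:C}]
A surface with profile $\Sigma$ is the canonical double cover of a quadratic differential with one zero. Fixed poles and unmarked branch points give poles of odd order, and there is at least one of these. Conjugate pairs give poles of even order, constrained when the pair is residueless. Labeling two conjugate points amounts to choosing a square root.

There are $\dim\cP(\mu^\fR)+2$ unconstrained poles. Trees as above show that such surfaces exist, and Proposition~\ref{prop:tree} shows that they form a connected set. Lemma~\ref{lm:profile} now gives the theorem. For signature C, apply Proposition~\ref{prop:tree} to $\omega^2$.
\end{proof}

\begin{corollary}\label{cor:hyp}
\begin{enumerate}
\item The point $X\oplus Y$ is hyperelliptic if and only if $X$ and $Y$ are, with involutions that fix the node. Gluing a simple pair does not affect hyperellipticity.
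\item A hyperelliptic component with one zero contains a point $X\oplus P(N/2)$ for each part of size two.
\item A hyperelliptic component with two zeros contains a point $X\oplus Z_p$ for each fixed pole $p$. It contains a point $X\oplus Z$ if fewer than $2g+2$ poles are fixed.
\end{enumerate}
\end{corollary}

\begin{proof}
Involutions extend to stable limits and preserve levels. Conversely, the plumbing equation $xy=t$ is invariant under $(x,y)\mapsto(-x,-y)$, and under the exchange of $x$ and $y$. This gives (1).

For (2) and (3), choose $X$ hyperelliptic with the restricted profile; trees with two caps provide $X$ in dimension zero. Then apply Theorem~\ref{thm:hyp}.
\end{proof}

\section{Existence of elementary degenerations}\label{sec:deg}

In this section and the next, $\cC$ is a component of a non-residueless stratum of positive dimension, and $a=\sum a_i$. The goal is the following.

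\begin{theorem}\label{thm:unique}
A non-hyperelliptic component is determined by its invariant.
\end{theorem}

We prove this together with the results of this section, by induction on the dimension. In dimension one they follow from Section~\ref{sec:base}, Corollary~\ref{cor:hyp} and the proof of Proposition~\ref{prop:one}(2).

\subsection{One zero in genus zero}

\begin{proposition}\label{prop:one}
Let $g=0$ and $m=1$.
\begin{enumerate}
\item The component $\cC$ contains a point $X\oplus Y$ with $Y$ a chain. For any given simple pair, $Y$ can be taken to be $P(t)$ with these caps.
\item Suppose that Theorem~\ref{thm:unique} holds for the stratum. If $k=0$, the non-hyperelliptic component is the one containing $X\oplus L(q)$, with $q$ minimal. If $k\ge1$, fix a simple pair and any $X^0$. The non-hyperelliptic components are then those containing $X^0\oplus P(t)$ with $t\ne a/2$.
\end{enumerate}
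\end{proposition}

\begin{proof}
(1) The polygons form a tree, so one of them is a cap. Shrink its edge by Lemma~\ref{lm:shrink}. The lower level is a chain with a marked cap.

If there is more than one node, one of them is a bead, and the upper component $X_1$ at this node consists of whole parts. Lower the other upper components and smooth them into the chain. This gives $X_1\oplus Y'$, where $Y'$ has smaller positive dimension. Apply (2) or Corollary~\ref{cor:hyp} to $Y'$. The node to $X_1$ stays on the upper level of $Y'$, and we smooth it.

Now fix a simple pair. By induction we may take $X=X'\oplus G$ with $G$ a chain, and with $G=P(t)$ for the given pair if it lies on $X$. Then $G\oplus Y$ has signature D. Apply Proposition~\ref{prop:D} or Corollary~\ref{cor:hyp}.

(2) The listed points are not hyperelliptic. They realize all invariants, unless $k=1$ and $\delta=a/2$, or $k\ge2$ and $a\le4$. In those cases the stratum of $X^0$ is connected and hyperelliptic, so $t=a/2$ gives a hyperelliptic component. Now use (1).
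\end{proof}

\subsection{Merging zeros}

\begin{proposition}\label{prop:merge}
Any two zeros can be merged: $\cC$ contains a point $X\oplus Z$ with these zeros on $Z$. The only exceptions are the special components and the hyperelliptic components with $2g+2$ fixed poles.
\end{proposition}

The exceptions contain points $X\oplus Z_p$, by Corollaries~\ref{cor:B} and~\ref{cor:hyp}. A marked point of order $0$ can always be merged with a zero.

\begin{proof}
We may assume that $\cC$ is not hyperelliptic. Shrink an edge joining two zeros $z_1,z_2$. The lower level $Y$ is a necklace. Let $X$ be a non-residueless upper component.

Suppose there are other upper components. Regard their nodes as poles, and apply the induction hypothesis to $X\oplus Y$. Either we can merge $z_1$ and $z_2$, or $X\oplus Y$ is an exception. In the second case $X$ has a pole $p$ that is double or fixed, respectively. We can then replace $Y$ by $Z_p$ and smooth everything above it. So we may assume that $X\oplus Y$ is the whole differential.

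\step{The case $m\ge3$.}
Let $z_j$ be a third zero. Merge it with the nodal zero of $X$. This gives $X=X'\oplus Z'$, where the necklace $Z'$ has at most two beads. In the one-dimensional stratum of $Z'\oplus Y$, turn a head to a mark. Its Euclidean triangle has an edge from $z_j$ to $z_1$ or $z_2$ that borders the polygon of the other head. No other edge has this period, so shrinking it merges two zeros.

Start again with this pair, so that $Y=Z$. If $Z'$ has one bead, both long edges of the triangle can be shrunk. Suppose it has two. The circle has length $a_1+a_2+1$, and the heads are at distance $\min(a_1,a_2)+\frac12\ge\frac32$. So at some time one head is at a hole of the larger corner, and the other is at a cell of the other bead. Again both edges can be shrunk.

Thus $z_j$ can be merged with $z_1$ and with $z_2$. Repeating this reaches every pair.

\step{The case $m=2$.}
If $X$ is non-hyperelliptic of positive genus, it acquires a non-separating horizontal node by Proposition~\ref{prop:cyl}. Then so does $\cC$, and we apply the induction hypothesis to the normalization.

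Otherwise write $X=X'\oplus G$ by Proposition~\ref{prop:one}(2) or Corollary~\ref{cor:hyp}. Then $G\oplus Y$ has signature B, and we must check that it is not an exception. If $G=L(q)$ with $q$ minimal, its caps have different orders. If $G=P(t)$, then $G\oplus Y$ is not hyperelliptic. Indeed, either $t\ne N/2$, or $X'$ is hyperelliptic while $\cC$ is not.

If $G\oplus Y$ were special, we would have $N=2$ and $t=1$. The necklace $Y$ would consist of $n-1$ double beads and a node of order $4$, so the smaller zero would have order $n-1$. This order is even, so the index $1$ is not $n-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:top}
Let $\cC$ be non-hyperelliptic, with $m=2$ and dimension at least two. Then it contains a point $X\oplus Z$ with $X$ non-hyperelliptic, or a point whose top level is a flat torus.
\end{lemma}

\begin{proof}
Suppose that $X$ is hyperelliptic, so that $a_1\ne a_2$. Write $X=X'\oplus P(N/2)$, using a simple pair if there is one. Apply Proposition~\ref{prop:B} to $P(N/2)\oplus Z$.

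For a simple pair we can change $N/2$ by $\gcd(a_1,a_2)<N/2$. Otherwise we can change it to $1$. This suffices unless $N=2$, in which case $X'$ is a torus.
\end{proof}

\subsection{Lowering the genus}

\begin{proposition}\label{prop:cyl}
A non-hyperelliptic component of positive genus contains a point with a non-separating horizontal node.
\end{proposition}

\begin{proof}
If $m\ge3$, merge the two largest zeros. The upper level is then non-hyperelliptic, and induction applies. If $m=2$, use Lemma~\ref{lm:top}.

Let $m=1$, and suppose there is no such point. Shrink a non-separating edge. The lower level is a chain $T$ whose caps are nodes, attached to the two zeros of an upper component $X$.

We can arrange that $X$ is non-residueless. If it is not, a bead of $T$ is the node of a non-residueless component. Unless $X$ is already a necklace, shrink an edge between its zeros. The resulting necklace and $T$ form a point of a residueless stratum of genus one and dimension one. There we turn a head to a mark and shrink another period. This brings all beads of $T$ to the upper level.

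Among the points with $X$ non-residueless, minimize the number of nodal beads of $T$, and then the number of all its beads. Merge the zeros of $X$, so that $X=X'\oplus Z$ or $X=X'\oplus Z_p$. Let $E$ be the component of genus one that contains this necklace joined to $T$. It is enough to find a horizontal node in $E$.

\step{The necklace is $Z$.}
With a head at a mark, some long edge is the only one with its period. We could shrink it, so $T$ has no beads by minimality. Then $E$ is a component of $\cP(a,-a)$. These are classified by the rotation number \cite{Boissy}, so each contains some $P(t)$ with its simple caps glued.

\step{The necklace is $Z_p$, and $X$ is an exception in Proposition~\ref{prop:merge}.}
Here $E$ has at least two poles, one of even order. If $E$ is not hyperelliptic, it contains a glued asymmetric chain, by Lemma~\ref{lm:chains} and the residueless case of Theorem~\ref{thm:10}. If $E$ is hyperelliptic with at most one fixed pole, it contains a glued symmetric chain, by Theorem~\ref{thm:hyp}.

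In the remaining case the involution of $E$ fixes both beads of $Z_p$. The zeros of $X$ then have equal orders, so $X$ and $X'$ are hyperelliptic. By Theorem~\ref{thm:hyp}, $E$ contains a point whose lower chain has $p$ as its only bead. So $T$ has no nodal beads, by minimality. But then $\cC$ contains $X'\oplus E$ and is hyperelliptic.
\end{proof}

\section{Non-hyperelliptic components}\label{sec:nonhyp}

We prove Theorem~\ref{thm:unique} in dimension at least two, and then list the invariants that occur. Let $\cC$ be non-hyperelliptic.

\begin{lemma}\label{lm:gcd}
Remove at most two elements from $\ZZ/a$. On the remaining set, the congruences modulo given divisors of $a$ generate the congruence modulo their gcd.
\end{lemma}

\begin{proof}
It suffices to treat two divisors. Within a class modulo their gcd, the two congruences give the rows and columns of a grid with coprime side lengths. Such a grid is not $2\times2$. So it stays connected along rows and columns when two entries are removed.
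\end{proof}

\subsection{Genus zero, one zero}

\step{The case $k=0$.}
Let $\cC$ contain $X\oplus Y$ with $Y$ a chain. We claim that $\cC$ then contains this point for every non-hyperelliptic choice of $X$. This is clear by induction unless $X$ is hyperelliptic or has a simple pair. The latter happens only if a cap of $Y$ completes this pair to a part of size three.

In both cases write $X=X'\oplus P(t)$, using the simple pair if there is one. Then $P(t)\oplus Y$ has signature C, or is non-hyperelliptic of signature D without simple pairs. So we may put $t=1$. Now $X$ is non-hyperelliptic with a prescribed invariant, and the claim follows. In particular, $Y$ determines $\cC$.

Fix a minimal pole $q$. Choose a non-hyperelliptic $X=X'\oplus G$ with $G$ as follows:
\begin{itemize}
\item $L(q)$, if $q$ is a minimal pole of $X$;
\item a chain from the node to a minimal pole, with $q$ as its bead, if $q$ is residueless on $X$;
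\item otherwise $P(1)$ if $X$ has a simple pair, and $L(q')$ with $q'$ minimal if it has none.
\end{itemize}
Then $G\oplus Y$ contains $q$ and has signature C or D. It has no simple pair and no profile, so its stratum is connected. This stratum contains a point with lower level $L(q)$. Hence we may take $Y=L(q)$, and $\cC$ is unique.

\step{The case $k=1$.}
The component contains a point $X\oplus P(t)$. If $X$ is hyperelliptic, then $t\ne a/2$. Write $X=X'\oplus P(N/2)$, where $N\ge4$. Proposition~\ref{prop:D} lets us replace $P(N/2)$ by $P(1)$. So we may take $X$ in its unique non-hyperelliptic component, and $\cC$ depends only on $t$.

Let $p$ be a pole of $X$. If $p$ is residueless, let $G$ be a chain from the node to a minimal pole, with bead $p$. Otherwise let $G=L(p)$. We skip a non-residueless $p$ if its order is $a/2$, or if its only partner is a simple pole. Skipping does not change the gcd of $a$ and the orders.

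The caps of $G$ have different orders. Take $X=X'\oplus G$, and apply Proposition~\ref{prop:D} to $G\oplus P(t)$. It shows that $\cC$ depends only on $t$ modulo the gcd of $a$ and the order of $p$. By Lemma~\ref{lm:gcd}, $\cC$ depends only on $t$ modulo $\delta$.

\step{The case $k\ge2$.}
The component contains $X\oplus P(t)\oplus P(t')$ for two simple pairs. Put $N=a-2$. If $X\oplus P(t)$ is hyperelliptic, then $t'\ne a/2$. Otherwise we may assume $t\ne N/2$. So $P(t)\oplus P(t')$ is not hyperelliptic. By Proposition~\ref{prop:D} we may take $t'=1$, and then only the class of $t$ modulo $\gcd(2,N)$ matters.

We may also fix $X$. For $N\le4$ its stratum is connected. For $N\ge5$, take $t\le2$ and use Proposition~\ref{prop:one}(2). So there are at most two components, and in even type their spins differ.

Suppose $N$ is even but the type is not. Then the invariant of $X\oplus P(t)$ depends only on $t$ modulo an odd divisor of $N$. By Lemma~\ref{lm:gcd}, all $t$ for which this point is non-hyperelliptic give the same $\cC$. They include both parities, because $X$ is not hyperelliptic if $N=4$.

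\subsection{Genus zero, several zeros}
Let $m=2$. By Lemma~\ref{lm:top}, $\cC$ arises from a non-hyperelliptic component with one zero. This settles $k=0$.

For $k\ge1$, the component contains $X^0\oplus P(t)\oplus Z$ with $t\ne a/2$. The invariant of $X^0\oplus P(t)$ is given by $t$ modulo a divisor $d$ of $a$. By Proposition~\ref{prop:B} we may also change $t$ modulo $\gcd(a_1,a_2)$. So only $t$ modulo $\gcd(d,a_1,a_2)$ matters, and this is the invariant of $\cC$.

Let $m\ge3$ and $a_1\le\dots\le a_m$. For each $i<m$, Proposition~\ref{prop:merge} shows that $\cC$ arises from the stratum with zeros of orders $a_i<a-a_i$. That stratum has no hyperelliptic component. If $k\ne1$, we can choose $i$ so that its invariant is no finer than that of $\cC$. The same holds if $k=1$ and all other poles are double and residueless.

In the remaining case, let $d$ be the gcd of the pole orders in $\widetilde\mu$. Surfaces with one zero realize all indices modulo $d$, apart from $0$ if there is only one such pole. They realize all indices modulo $\gcd(d,a_i)$ in any case. So $\cC$ arises from such a surface. It depends only on the index modulo $\gcd(d,a_i)$, for each $i<m$. Lemma~\ref{lm:gcd} concludes.

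\subsection{Positive genus}
By Proposition~\ref{prop:cyl}, $\cC$ is obtained by gluing a simple pair in a non-hyperelliptic component of genus $g-1$. If $g+k\ge2$, both have the same invariant, and we are done.

Let $(g,k)=(1,0)$. Then $\cC$ is obtained from $X^0\oplus P(t)$ by gluing the caps and breaking up the zero, and it depends only on $t$ modulo $\delta$. The component of the glued $P(t)$ in $\cP(a,-a)$ depends only on $\gcd(t,a)$. So we may multiply $t$ by any unit modulo $a$. Units modulo $\delta$ lift to units modulo $a$. Hence only the rotation number $\gcd(t,\delta)$ matters. This proves Theorem~\ref{thm:unique}.

\subsection{The invariants that occur}
Let $g=0$. For one zero, the proof of Proposition~\ref{prop:one}(2) shows that values are missing only if $\widetilde\mu$ is $(2r,-r,-r)$, $(2)$, $(4,-2)$ or $(4)$. In the first case the index $0$ is missing, and in the second there is no non-hyperelliptic component. In the last two cases the spin formula for $P(1)$ gives even and odd spin, respectively.

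For two zeros in dimension one, use Corollary~\ref{cor:B}. In higher dimension, breaking up the zero of a hyperelliptic surface gives a hyperelliptic surface exactly when $a_1=a_2$. By Lemma~\ref{lm:top}, the exceptions above therefore persist exactly for $(r,r,-r,-r)$, $(1,1)$, $(2,2,-2)$ and $(2,2)$. For $m\ge3$, every value arises from the stratum with zeros of orders $a_1<a-a_1$.

Gluing simple pairs carries these lists over to positive genus. This proves Theorems~\ref{thm:high}--\ref{thm:01}, subject to Propositions~\ref{prop:B} and~\ref{prop:D}.

\section{Strata of B-signature}\label{sec:B}

Assume $a_1\le a_2$ and $e_1\ge e_2$. We use states in which $\rho$ is the period around $q_1$. The body is a necklace, and we write its beads as $(C,D)$, with $C$ at $z_1$. The heads $v,u$ have tails $T_v,T_u$ that end in the caps of $q_1,q_2$. A tail without beads is called empty.

Heads at different zeros reach cells at the same times, and they move in opposite directions along the necklace. Heads at the same zero reach cells alternately, and they move in the same direction. A switch may empty the body. The two triangles then form a cylinder, and both heads count as being at marks.

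\subsection{Basic moves}

\begin{lemma}\label{lm:start}
Every component contains a state with $u$ at $z_2$.
\end{lemma}

\begin{proof}
Shrink an edge from $z_1$ to $z_2$, turn a head to a mark, and shrink the residue instead. This gives a state. If $u$ is at $z_1$, let it pick up its beads and then $q_2$.

While $q_2$ is in the body, a switch can lower its angle at $z_1$. This is clear if $q_1$ has entered too. If $v$ is at $z_2$, turn it to a mark. If $v$ is at $z_1$, turn it to a cell of another bead, which exists since $a_2+1\ge e_2$.
\end{proof}

From now on $u$ is at $z_2$. We may \emph{freeze} a cap, together with some beads next to it. Frozen pieces are never picked up, and they are no longer counted among the $n$ beads. Two states are \emph{equivalent} if they are joined by a path along which the frozen pieces persist. Put
\[
\kappa_i=a_i-e_i+1-(\text{total order of the beads frozen with }q_i),\qquad \Delta=\kappa_2-\kappa_1 .
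\]
The beads have total order $\kappa_1+\kappa_2$. In this section $b$ is their least order, and $\delta$ is the gcd of $\kappa_1$ and their orders.

A state is \emph{full} if $v$ is at $z_1$ and both tails are empty. Its body then has angles $\kappa_1,\kappa_2$. A state with $v$ at $z_1$ is \emph{mirrored} if the heads always reach marks together. Replace the frozen pieces by simple poles. A full state is then hyperelliptic exactly when it is mirrored. So, with both caps frozen, equivalent full states are both mirrored or both unmirrored.

For $v$ at $z_1$, measure the positions $s,s'$ of the heads from the two ends of one edge, in the same direction along the necklace. A bead dropped from its $x$th cell in this direction has \emph{depth} $x$. By Lemma~\ref{lm:switch}, the class
\[
I=s+s'+\textstyle\sum(\text{depths of the beads on the tails})\in\ZZ/\delta
\]
is preserved by all switches that pick up no cap. Up to sign it is the winding number from cap to cap, so we call it the index.

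A bead is \emph{exposed} to $u$ if, at some time, $u$ is at one of its cells and the state is regular.

\begin{lemma}\label{lm:moves}
In (1)--(3), let $v$ be at $z_1$, and let the body have angles $k_1,k_2$.
\begin{enumerate}
\item If $k_1\le k_2$ and the state is unmirrored, then at some time $v$ is at a mark and $u$ is at a hole. So $v$ can pick up alone. The same holds with the roles exchanged.
\item Take $r\ge1$ consecutive cells at $z_1$ and $r'\ge1$ at $z_2$. If $r+r'>\gcd(k_1,k_2)$, the heads visit both runs at some common time. The same holds for holes.
\item If a mirrored state stays mirrored when $v$ alone moves to the next mark, then all corners of the body are equal.
\item Suppose that $T_u$ is empty and that $p$ is exposed to $u$ and has order at most $\kappa_2$. Then $u$ can drop $p$ without dropping anything else.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $v$ meets marks at least as often as $u$. Part (2) is the Chinese remainder theorem. In (3), the marks are invariant under the shift from one mark to the next.

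For (4), switch repeatedly with $u$ at a cell of $p$. After each switch that does not drop $p$, the head $u$ is at a hole. A half-turn in one of the two directions keeps the state regular, unless $p$ is alone in the body and $v$ is at $z_1$. But then the angle of $p$ at $z_2$ would be $\kappa_2$, which is too large.
\end{proof}

\subsection{Both caps frozen}

\begin{proposition}\label{prop:F}
Freeze both caps, and let $n\ge1$ and $|\Delta|\le b$. Unmirrored full states with the same index $0\le I<\delta$ are equivalent, except possibly in the following cases.
\[
\begin{array}{llll}
 &\text{orders}&\{\kappa_1,\kappa_2\}&\\
\text{\upshape(X1)}&b,b&\{b,b\}&|2I-b|\le1\\
\text{\upshape(X2)}&3,3&\{2,4\}&\\
\text{\upshape(X3)}&3,3,3&\{3,6\}&\\
\text{\upshape(X4)}&3,3,3,3&\{6,6\}&I=0
\end{array}
\]
In these cases there are at most two classes, and a transposition of two beads exchanges them.
\end{proposition}

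\begin{proof}
We use induction on $n$, and we may assume $\Delta\ge0$. For $n=1$ the index determines the state up to turning.

Suppose first that $n=2$ and $\kappa_1=\kappa_2=b$. The beads are $(C,b-C)$ and $(b-C,C)$, and the transposition replaces $C$ by $b-C$. Put $J=\min(I,b-I)$. A switch at cells joins $C$ to $C+1$ if $J<C$. A switch at holes does so if $J<b-C-1$. So the path $1,\dots,b-1$ can break only in the middle, and only in case (X1). If $2I=b$, the middle state is mirrored.

For orders $3,3$ and $\Delta=2$ there are exactly two full states, exchanged by the transposition. For orders $2,4$ and $\Delta=2$ there is one of each index. We exclude these three cases from now on.

Let $p$ be a bead of order $b$, and put $d=\gcd(\kappa_1,\kappa_2)$. Call a state \emph{peeled} if it is unmirrored, $T_u=(p)$ and $T_v$ is empty. Freezing $p$ makes it a full state, the \emph{remainder}. Its two angles differ by $b-\Delta$, so the induction hypothesis applies to it.

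\step{Step 1: peeling when $\Delta>0$.}
If $p$ is exposed to $u$, drop it. As long as $T_v$ has a bead, we have $k_1\le\kappa_1-b<k_2$, so $v$ can pick it up alone. The last switch moves exactly one bead, so the result is unmirrored, hence peeled.

If $p$ is not exposed, Lemma~\ref{lm:moves}(2) gives
\begin{equation}\label{eq:stuck}
D_p+\sum_{P\ne p}C_P\le d,
\end{equation}
where $d\le\Delta\le b$. If $C_p=1$, this forces the excluded orders $2,4$. So $p$ has holes at $z_1$. By \eqref{eq:stuck} and $\kappa_1<\kappa_2$, every other bead $P$ has holes at $z_2$, and
\[
(C_p-1)+(D_P-1)\ge b+b_P+n-4-d .
\]
If this exceeds $d$ for some $P$, a switch at two holes lowers $C_p$, and we start again.

Otherwise $b+b_P\le2d+4-n$ for all $P$. Here $d\ge n$, and the total order is a multiple of $d$ that is at least $3d$. Since $\Delta\le b$, this leaves only $n=3$ with all orders equal to $d$.

In that case some bead has $C<D$, and it is exposed by \eqref{eq:stuck}. We apply Steps 3 and 4 to each choice of $p$. The three results are joined by necklaces in which two beads have $C=1$. For $b=3$ every bead is exposed anyway.

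\step{Step 2: peeling when $\Delta=0$.}
Write $\kappa=\kappa_1=\kappa_2$. We first deal with a mirrored state of our class that has a nonempty body, $T_u=(P)$ and $T_v=(P')$. Pick up both beads. Their orders are equal, and their cells are not aligned, because the full state is unmirrored. In particular they are not double.

So we can turn until $v$ is at the first cell beyond $P'$ while $u$ is still in $P$. If the heads shared an edge, we choose the order so that this cell is not in $P$. Drop $P$ again. The result is unmirrored. Otherwise $v$ would have dropped a bead with the angles of $P'$, and Lemma~\ref{lm:moves}(3) would make this bead double.

With this remark, the first paragraph of Step 1 applies whenever $T_u$ is empty and $p$ is exposed to $u$. The same holds for $v$.

Suppose that, in every full state of the class, $p$ is exposed to neither head. Then the heads enter and leave $p$ together, and $p$ is never the only bead on the tails.

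By Lemma~\ref{lm:moves}(1), the heads are at some time in different beads. Drop the smaller of these. Then pick up at the zero with the smaller angle until a single bead $Q$ is left on the tails. If a mirrored state occurs on the way, use the remark when two beads are left, and pick up at both heads otherwise. Among all states of the class with a single bead $Q$ on the tails, choose one where $b_Q$ is least, say with $Q$ on $T_v$.

Turn $v$ to a mark and $u$ to a hole of a bead $P$. Picking up $Q$ gives a full state, so $p\ne P,Q$ and $C_p=D_p$. In that full state the heads reach $p$ together. With $Q$ dropped at depth $x$, their arrivals differ by $x$ in one direction.

In the dropped state $p$ is not exposed to $u$, or we could peel it. The angles there are $\kappa'=\kappa-b_Q\ge2$ and $\kappa$. As in \eqref{eq:stuck}, it follows that $\kappa'$ divides $\kappa$, and then also $x$. Hence $2\le x\le b_Q-2$ and $b_Q\ge2\kappa'$.

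If $P$ has two cells at $z_2$ in the full state, we can drop $Q$ at a depth $x\pm1$, which is not divisible by $\kappa'$. If it has one, then $b_P\le\kappa'+1<b_Q$. We can then drop $P$ by Lemma~\ref{lm:moves}(4) and pick up all of $T_v$, contrary to the choice of $Q$. Both cases are impossible.

So every class contains a peeled state, or its analogue with the zeros exchanged. It suffices to treat the first kind. Indeed, a necklace with $C_p=1$ exposes $p$ to both heads for $\kappa-b+1>\delta$ consecutive indices.

\step{Step 3: comparing peeled states.}
Let $\delta'$ be the gcd for the remainder, so that $\delta=\gcd(d,\delta')$. Fix a necklace with $C_p=1$. Put $u$ at the $x$th cell of $p$, and $v$ at the $s$th cell after $p$, where $0<s<\kappa_1$. Drop $p$ and pick up $T_v$. This gives a peeled state $(x,s)$ with depth $x$, whose remainder has index $s$.

Every peeled state arises in this way from some necklace, by Lemma~\ref{lm:moves}(1). By induction it is determined by $x$ and by $s$ modulo $\delta'$, up to a transposition in the exceptional cases.

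Let $\Delta>0$. Turning joins $(x,s)$ to $(x',s')$ if $x+s\equiv x'+s'\pmod d$. By Lemma~\ref{lm:gcd}, the states with given depth and index are equivalent. If $d<\kappa_1$, turning reaches every depth.

If $d=\kappa_1$, turning reaches every depth not congruent to $x+s$ modulo $\kappa_1$. Since $\kappa_1\le b$, two states of equal index can then be brought to a common depth unless $\delta=1$ and either $\kappa_1=2$ or $\kappa_1=b=3$. The first alternative is (X2). The second forces $\delta=3$.

Let $\Delta=0$, so that $\delta'=\delta$. We must join consecutive depths, so let $b\ge3$. The construction of $(x,s)$ now fails if $v$ drops a bead $(b-1,1)$ and leaves a mirrored state. In that event both arcs between the heads have $\sum(C-D)=0$.

Order the beads after $p$ by increasing $C-D$. Then only the last one can cause a failure, so $(x,s)$ and $(x+1,s-1)$ are joined for $2\le s\le\kappa-b$. The decreasing order gives the same for $b<s<\kappa$. These ranges meet every class modulo $\delta$, unless $\kappa=b+1$. In that case $n=2$ and no failure occurs.

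\step{Step 4: exceptional remainders.}
If the remainder is exceptional, Step 3 leaves at most two classes, exchanged by a transposition. They coincide if some $(x,s)$ of the given index has a remainder of non-exceptional index.

For a remainder (X4), take $s=\pm1$. For a remainder (X1) of orders $B,B$, take $s=\pm1$ if $B\ge4$. This is possible unless $b=\delta=2$, where we can also use $s=2$ if $B\ge6$. Apart from (X3), the cases left are the following, written as $(\text{orders};\kappa_1,\kappa_2)$.

\emph{$(2,3,3;3,5)$, $(2,4,4;4,6)$ and $(3,3,3;4,5)$.}
Here $d=\delta$, and Lemma~\ref{lm:moves}(2) connects all choices of angles. So only the cyclic order matters. Drop a bead with $C=1<D$ at $u$, and at the same time a bead with $D=1$ at $v$. One bead is left, so the heads share an edge. Pick up in the other order.

\emph{$(2,3,3;4,4)$.}
Write $[T_v\mid\text{body}\mid T_u]$, with depths as subscripts. Picking up both beads in a suitable order, turning, and dropping two beads gives
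\[
[P'_1\mid P\mid p]\sim[p\mid P'\mid P_2]\sim[P'_1\mid p\mid P_1]\sim[P'_2\mid P\mid p].
\]
The two ends lead to the two full states of the remainder (X2).

\emph{$(3,3,3,3;6,6)$ with $I\ne0$.}
Take a body of two beads with index $0$, and put the other two beads on different tails at equal depths. By the case $n=2$, the class of this state is invariant under the transposition in the body.
\end{proof}

\subsection{One cap frozen}
Now $v$ may pick up $q_1$. Call a state \emph{open} if the tails are empty and the residueless beads have total angle $\kappa_1+1$ at $z_1$. If $e_1>1$, the pole $q_1$ has entered and makes the order of the beads linear. If $e_1=1$, both heads are at $z_2$, at a distance $t+\frac12$, and we call $t$ the \emph{gap}.

Switch an open state, with $v$ at a mark if $e_1=1$, and with $u$ at the $i$th cell after $q_1$. The result has $v$ at $z_1$ and index $i$.

\begin{proposition}\label{prop:H}
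Freeze only the cap of $q_2$, and let $\Delta>0$. If $e_1>1$, all states are equivalent. If $e_1=1$, all states of the same index are equivalent.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ the body is $q_1$ alone, and there is one state.

\step{Case 1: $\Delta>b$.}
Let $p$ have order $b$. We first reach a state with $T_u=(p)$. Begin by emptying $T_v$. This is always possible: if $T_u$ is empty and $v$ is at $z_1$, use Lemma~\ref{lm:moves}(1).

Next empty $T_u$ without letting $v$ drop $p$. This is obstructed only if $v$ is at $z_2$, $C_p=1$, and $v$ is in $p$ whenever $u$ is at a mark. The arc outside $p$ is then shifted into $p$. So $u$ is at a hole of $p$ whenever $v$ is at a cell outside it. A switch there raises $C_p$ and removes the obstruction.

If $v$ is now at $z_1$, let it pick up its tail and $q_1$. Then $p$ is exposed, since it has more cells than holes, and we drop it. By induction, the resulting class depends only on the depth $x$ of $p$ and, if $e_1=1$, on the index of the remainder modulo its gcd $\delta'$.

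To compare depths, build a body from $p=(1,b-1)$ and $\min(a_1,n-1)$ other beads of total angle $a_1$ at $z_1$. Put $v$ at $z_2$, with the other beads on $T_v$. If the angle $a_1$ is too large for the beads, then $e_1>1$, and we let $q_1$ enter and supply the difference. Choose the gap so that $v$ crosses a cell outside $p$ while $u$ goes from cell $x$ to cell $x+1$. Dropping $p$ at these two times joins the depths $x$ and $x+1$. This finishes the case $e_1>1$.

Let $e_1=1$. Let $J\in\ZZ/\delta'$ be the winding number from the frozen cap to $q_1$ along a path that keeps $p$ on its left. The preceding move preserves $J$. It is available for every $J$, because there are at least $\min(a_1,\kappa_2-b)\ge\delta'$ cells outside $p$. So the class depends only on $J$.

It remains to change $J$ by $b$, and we may assume that not all beads are double. Form a chain $W$ from the other beads, with both sides of length at least $a_1$. Its sum $\sum C$ can be any class modulo $\delta'$, since $|W|-2a_1$ is a positive multiple of $\delta'$.

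Break up its zero with a necklace made of the node and $p=(1,b-1)$. The two heads of this point enclose an arc of length $a_1-\frac12$ that belongs to $z_1$. Turn this arc from the frozen end of one side, around $q_1$, to the frozen end of the other side. In both positions, shrink the residue and drop $p$. Paths along the opposite side of $W$ have the same winding number modulo $\delta'$ in both positions, but they pass $p$ on different sides. So $J$ has changed by $\pm b$.

\step{Case 2: $\Delta\le b$.}
Here $\kappa_1\ge0$. Bring $v$ to $z_1$ by switching with $u$ at cells. Then pick up beads, using Lemma~\ref{lm:moves}(1) whenever one tail is empty. We reach a full state, or a mirrored state with $T_v$ empty and $T_u=(p)$, where $b_p=\Delta$. Call the latter \emph{blocked}. A switch at marks makes a blocked state open.

\emph{(a) Not all beads are double, and $e_1=1$.}
We show that a blocked state leads to a full one. Open it. If $b=2$, the $n$ marks for $v$ put $u$ at $n$ different cells. One of these is in a bead that is not double. Switch there, and pick this bead up again if it was dropped.

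If $b\ge3$, turn $u$ to a neighboring cell of $p$ and drop $p$ again. If the heads shared an edge, choose the order so that $v$ moves away from $p$. Either $v$ stays at $z_2$, or it returns to $z_1$ at the next mark. By Lemma~\ref{lm:moves}(3), the remainder is not hyperelliptic. So it leads to an unmirrored full remainder, and $u$ can pick up $p$ alone.

\emph{(b) Not all beads are double, and $e_1>1$.}
If $\kappa_1=0$, all states lead to the unique open state. Otherwise an opened blocked state has a bead with $C\ge2$, and a switch there gives a full state.

To join the indices, take an open state with the beads ordered by increasing $C-D$. Its cells give the indices $1,\dots,\kappa_2-1$. The state obtained is blocked only if the dropped bead is $(1,\Delta-1)$ and the beads before it have $\sum(C-D)=0$.

For $\Delta\ge3$ this can only be the first bead, and $\kappa_1\ge\delta$ consecutive indices remain. For $\Delta=\delta=2$, use a bead with $D\ge2$. In the other cases $\delta=1$.

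Proposition~\ref{prop:F} now settles (a) and (b), apart from two cases. In (X2), take an open state with beads $(2,1)$ and $(1,2)$. Dropping the second bead at its two depths leads to the two full states.

In (X3), we need a class that is invariant under a transposition. For $e_1>1$, take a blocked state. For $e_1=1$, put both heads at $z_2$ on a body of two beads $(2,1)$. The gap and the depth of the third bead give every index.

\emph{(c) All beads are double.}
Then $\Delta=2$ and $n=\kappa_1+1$, and every state leads to an open one. There are two moves on open states.
\begin{itemize}
\item Drop a bead, make one full turn, and pick it up. This transposes two neighbors and moves $q_1$ by one place. For $e_1=1$ it changes the gap by $2$ within $[0,\kappa_1]$.
\item Drop a bead next to $q_1$, and pick up in the other order. This moves $q_1$ past the bead. For $e_1=1$ it identifies the gaps $0$ and $\kappa_1$.
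\end{itemize}
For $e_1>1$ these moves connect all linear orders. For $e_1=1$ they connect all gaps of the same index, and they realize all even permutations. This suffices if $\kappa_1$ is odd, because a cyclic rotation is then odd.

If $\kappa_1$ is even, start from a blocked state and drop beads in pairs until two are left. One full turn then transposes them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
If $\Delta>0$, apply Lemma~\ref{lm:start} and Proposition~\ref{prop:H}. Otherwise $a_1=a_2$ and $e_1=e_2$; write $\kappa=\kappa_1$. As in Case 2, every state leads to a full state, which is unmirrored if the component is not hyperelliptic. No such state exists if all beads are double, or if $\delta=\kappa$ and $I=0$. This gives the second assertion.

Let $e_1>1$. An open state joins the indices $1,\dots,\kappa-1$. By Proposition~\ref{prop:F}, only (X1) with $b=3$ remains, where there are two open states. From one of them, let $q_2$ enter and keep switching until $q_1$ is a cap at $z_2$. Turn $v$ alone to the mark between the two beads, and reverse the switches. This gives the other open state.

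Let $e_1=1$. In (X1), take an open state of the given index whose two corners at $z_2$ differ by at most one. For odd $b$ it is invariant under the transposition. For even $b$ the gap is $b/2-1$. A switch at a hole of the larger corner and a cell of the smaller one then effects the transposition.

In (X4), take the open state with beads $P_1=(1,2)$ and $P_2,P_3,P_4=(2,1)$, and with gap $2$. The head $v$ is at a mark when $u$ is in $P_2$, and again when $u$ is in $P_4$. The two switches give unmirrored full states of index $0$ that differ by a cyclic relabeling of the four beads. This permutation is odd.
\end{proof}

\section{Strata of D-signature}\label{sec:D}

Label the poles so that $e_1\le e_2$ and $e_3\ge e_4$. If there is a simple pair, let $\{q_1,q_2\}$ be one. If there is none, arrange that $e_1<e_2$ unless both pairs have equal orders. Let $\rho_i$ be the period around $q_i$.

By a state we now mean one in which $\rho_1$ is small. Its body is a chain from $q_3$ to $q_4$, and the tails of $v,u$ end at $q_1,q_2$. Every component contains a state: shrink the edge of a cap, turn a head to a mark, and shrink $\rho_1$. By switching we can make the tail of $v$ just the cap of $q_1$, and we assume this throughout.

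\subsection{Split states}
In a regular state, the string between the heads is the \emph{bar}. Suppose that $v$ is in the closed cap of $q_i$, with $i\in\{3,4\}$. Shrinking the bar gives a \emph{split state}, whose body consists of two chains. The first runs from $q_1$ to $q_i$, has no beads, and carries $v$ on a circle of length $\ell=e_1+e_i-1$. The second, $W$, starts at $q_2$ and carries $u$. The \emph{phase} in $\ZZ/\ell$ is the position of $v$ when $u$ is at a fixed prong.

Suppose that $v$ is inside the cap of $q_i$, at the prong $2c-1$ or $2c$, and that $u$ is not inside the cap of the partner of $q_i$. Shrinking $\rho_3$ then makes $q_i$ a bead $(c,e_i-c)$, and $u$ turns alone. After turning $u$ we shrink the bar again. We call this \emph{sliding} $u$.

\begin{lemma}\label{lm:split}
Let $e_3>1$. Every non-hyperelliptic component contains a split state with no beads on the bar, with $v$ inside the cap of $q_i$ and $u$ at a mark. If $e_3>e_4$, we can take $i=3$.
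\end{lemma}

\begin{proof}
It suffices to have $v$ inside the cap of $q_i$ while $u$ is inside neither the cap of $q_3$ nor that of $q_4$. We can then slide $u$ to the edge just beyond $q_i$.

If $q_2$ has entered, this is immediate. Otherwise turning achieves it, unless $e_3=e_4$, the sides have equal length and the heads are antipodal. In that case split with the heads at the first inner prongs of the two caps. If the circle of $W$ is longer than $\ell$, let $v$ go round once; then $u$ is outside its cap.

If it is not longer, then $T_u$ is empty and $e_1=e_2$, so the body is asymmetric. At some time $u$ is therefore at a mark and $v$ is at a hole. After a switch there, either $q_2$ has entered or the sides have different lengths.
\end{proof}

\subsection{No simple pair}
Let $i=3$, and allow beads on the bar. Sliding $u$ within the closed cap of $q_2$ joins $e_2$ consecutive phases for each $c$. In total it joins $e_2+e_3-2$ consecutive phases. These are all the phases if $e_1<e_2$.

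Otherwise $e_1=e_2$, $e_3=e_4$ and $\ell\ge3$. The only phase missed is the one in which the heads cross the caps of $q_1$ and $q_2$ together. The same argument applies with the pairs exchanged, and we can also turn $u$ once round. So a phase can remain isolated only if both sides of $W$ have length divisible by $\ell$.

Suppose this happens and $W$ has a bead. Switch at the first cell after the cap of $q_2$. This is possible for the $\ell-1$ phases in which $v$ is inside a cap, and they include the missed one. One side of $W$ becomes shorter by one, so all phases of the new chain are equivalent. Hence all phases are equivalent whenever $W$ has a bead.

We can therefore switch at any cell, with $v$ inside a cap. Drop all beads onto the bar, in a fixed order and with fixed angles. At the end $u$ is at a mark and $v$ is not, so the phase is not the missed one. Thus only one component arises with $i=3$, and likewise with $i=4$ if $e_3=e_4$. A state with the heads at adjacent prongs lies in both.

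\subsection{One simple pair}
Now $e_1=e_2=1$ and $\ell=e_i$. Consider split states with no beads on the bar. Consecutive phases have consecutive indices. Cut $W=TV$ at an edge, with $T$ next to $q_2$, and put $u$ at a mark of this edge.

\step{Phases.}
For all phases but one, $v$ is inside the cap of $q_i$, and we can slide $u$ to the other mark of the edge. This moves $u$ by $|T|+\frac12$ and $v$ by $\frac12$. They move in the same sense, since for empty $T$ the slide is a half-turn. So the phase changes by $\pm|T|$.

A cycle with one edge removed is still connected, so this change is available for every phase. Turning $u$ once round changes the phase by $|W|+e_3+e_4$ modulo $\ell$. Hence, for given $W$ and $i$, the index determines the component.

\step{Reversals.}
Shrinking $\rho_1$ gives a state with body $V$ and $T_u=T$. Both heads lie in the closed cap of $q_i$, at a distance $t-\frac12$, with $u$ at a mark. We can choose the phase so that $t\le\delta\le e_4$. Turn the heads to the other cap and split again. This changes $i$ and replaces $W$ by $T\overline V$.

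Such reversals, including that of the empty string, give every order of the beads and either value of $i$. They also exchange the two angles of any bead.

\step{Angles.}
Take $i=3$, so that $\ell\ge2$. Of two adjacent cells for $u$, at least one has $v$ inside the cap. So we can switch in the larger corner of a bead until the smaller one is $1$. By reversals we then make all $C=1$. Hence the index determines the component. Taking $T$ empty gives a point $W\oplus P(t)$.

\subsection{Two simple pairs}
Now $\ell=1$, so there is no phase. In a non-hyperelliptic component, choose a state in which the shorter arc between the heads has the least length $h+\frac12$.

\step{The case $h=0$.}
There is a split state with no beads on the bar, and the reversals above apply. Take the state with body $V$. Put $v$ at a mark of a cap, and $u$ at the adjacent cell of the first bead. A switch makes $v$ jump and lengthens the arc to $\frac32$. Turn the arc across the other cap, so that $u$ is at the first hole of the last bead, and switch again. This restores $h=0$.

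Whenever the angles allow it, this move raises $C$ by one in the first bead of $V$ and by one in the last. These beads may coincide. Together with the reversals, it connects all $W$ with the same parity of $\sum C$. Reversing a bead of odd order changes this parity. If all orders are even, the parity is determined by the spin.

\step{The case $h\ge1$.}
We show that all beads are double and $h=1$. Turn so that the arc starts with $v$ at a mark of a cap, crosses the cap, and runs along a side. Call this a \emph{test}. It is possible along any side of length at least $h$, and there is such a side.

In a test $u$ is not at a hole, since a switch would shorten the arc. So the test cuts off a bar $T$ with a side of length $h$. Conversely, let $V$ be a final segment of the chain $W$ of this split state. It gives two states with body $TV$, whose arcs run from $v$ across the cap and along either side of $T$.

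(i) \emph{Both sides of every such bar have length $h$.} The second side is not shorter, by minimality. If it were longer, a test along it in the body $T$ would cut off a bar with a side shorter than $h$.

(ii) \emph{Every such bar is symmetric.} In the body $T$ the heads are antipodal. If $T$ is asymmetric, switch with $v$ at a mark and $u$ at a hole. The sides now have lengths $h\pm1$, and a test along the longer one contradicts (i). Since the component is not hyperelliptic, it follows that $W$ has a bead.

(iii) \emph{All beads of $W$ are double.} Otherwise let $V$ begin with a bead $P$ that has a hole on one side. Take the state whose arc runs along the other side. Turn back until $v$ is at the first hole of $P$ and $u$ is at the first cell of $T$, and switch. If $u$ drops its bead, the arc becomes shorter. If not, the original test now puts $u$ at a hole of $P$. Both are impossible.

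(iv) \emph{All beads of $T$ are double.} Let $V$ be a single bead $p$. A test at the far end of $Tp$ cuts off all but the first bead, which must be double. This bar and $T$ are both symmetric, so all orders are equal.

(v) \emph{$h=1$.} Otherwise turn the arc across a cap of $Tp$, so that the heads are in the first and the $h$th bead, and drop both. This shortens the arc by $2$. Turn both heads to the same side, with $v$ at a mark. A switch empties $T_v$ and keeps the length of the arc, contrary to minimality.

So the bar is one double bead $p$. If $W=T'V'p'$, a test at the far end of $pV'p'$ changes $i$. It gives the chain $T'\overline{V'}p$ and the bar $p'$. With $V$ empty the test changes only $i$. These moves give every labeling, so at most one component has $h=1$.

In both cases the component contains a chain $\oplus\,P(h+1)$. So, when all beads are double, the components with $h=0$ and $h=1$ have different spins. Either simple pair could have been chosen as $\{q_1,q_2\}$. This completes the proof of Proposition~\ref{prop:D}.\qed

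\end{document}
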